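\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Span}{Span}

\title{Orthogonal roots, lexicographic vectors, and quasiparabolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a Weyl group of type $E_7$, $E_8$, or $D_{2k}$. Green and Xu proved
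that the maximal orthogonal sets of positive roots form a quasiparabolic
$W$-set, where the level of a set is its number of crossings plus twice its
number of nestings. We give a short proof of this theorem that is the same in
all types. The main step identifies the level of a set $R$ with the least
number of inversions of a vector whose coordinates in the basis $R$ are
$\pm2,\pm4,\ldots,\pm2^n$ in some order, where $n$ is the rank. The only
explicit calculation concerns the twelve positive roots of type $D_4$.
\end{abstract}

\maketitle

\section{Introduction}

If $W$ is a Weyl group of type $E_7$, $E_8$, or $D_{2k}$, then each maximal set
$R$ of mutually orthogonal positive roots is a basis of the reflection
representation, and $W$ permutes these bases if signs are ignored. Green and Xu
\cite{gx5} singled out three kinds of four-element subsets of $R$, called
alignments, crossings, and nestings. They proved that the set $X$ of all such
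bases is quasiparabolic, in the sense of Rains and Vazirani \cite{rains13},
with respect to the level function $\lambda=C+2N$, where $C$ counts crossings
and $N$ counts nestings \cite[Theorem 4.5]{gx5}. This gives $X$ a Bruhat order
and deforms its permutation module to a module for the Iwahori--Hecke algebra.
Our purpose is to give a simpler proof of their theorem (Theorem \ref{thm:qp}).

A reflection that moves $R$ replaces just four of its elements. The difficulty
is that this also changes every other quadruple that meets those four. The proof
in \cite{gx5} keeps track of these changes. It determines how two quadruples can
overlap, using the Steiner system $S(3,4,8)$ in type $E_8$ and an embedding in
$E_8$ in type $E_7$ \cite[Section 3.3]{gx5}. It then analyses the possible moves
in type $D_6$, sums their effects over subsystems of type $D_6$, and reduces the
second quasiparabolic axiom to small rank, where it is checked directly or
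deduced from the theorem of Rains and Vazirani on fixed-point-free involutions
\cite[Section 4.2]{gx5}. The only other proof known to us, also mentioned in
\cite{gx5}, uses fixed-point-free involutions in type $D$ and a computer in
type $E$.

We avoid the difficulty by writing the level as a minimum. An inversion of a
vector is a positive root that has negative inner product with it. We show in
Proposition \ref{prop:min} that
\[
\lambda(R)=\min\,\inv(2\be_1+4\be_2+\cdots+2^n\be_n),
\]
where $\inv$ counts inversions and $(\be_1,\ldots,\be_n)$ ranges over all ways
of ordering $R$ and attaching signs to its elements. Reflecting a vector in one
of its inversions lowers $\inv$, so a single inversion of a minimizing vector is
enough to show that a reflection lowers $\lambda$ (Proposition
\ref{prop:triangle}). Both axioms follow in a few lines. The proof uses no
information about overlapping quadruples, no subsystems of type $D_6$, no
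induction on the rank, and no previously known quasiparabolic set. It does not
need the transitivity of $W$ on $X$ either.

Several ingredients come from earlier work. The description of a subsystem of
type $D_4$ in Section \ref{sec:quad} is that of
\cite[Propositions 3.3 and 3.8, Theorem 3.10]{gx5} and \cite[Section 2]{gx6},
and we reprove what we use. The closest predecessor of our formula is
\cite[Corollary 4.2]{gx6}, which also expresses $\lambda(R)$ as a number of
roots: it is the size of the generalized Rothe diagram
$\{\al>0: s_\be(\al)>0\text{ for all }\be\in R\}$. These diagrams are worked out
for type $E_8$ in \cite{gx7}. Measuring level by a minimal length is classical
for parabolic quotients, and Rains and Vazirani deduce such a formula from their
axioms for every transitive quasiparabolic set with a minimal element
\cite[Section 2]{rains13}. We go in the other direction, proving a formula
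directly and deducing the axioms from it.

Section \ref{sec:roots} collects standard facts about roots and inversions, and
Section \ref{sec:quad} describes the three kinds of quadruple. The theorem is
stated and proved in Section \ref{sec:quasi}. Section \ref{sec:conclusions}
records two by-products of the proof.

\section{Review of root systems}\label{sec:roots}

Everything in this section is standard, and our reference is \cite{humphreys90}.

\subsection{Roots and heights}
Throughout, $\Phi$ is a root system of rank $n$ and type $E_7$, $E_8$, or $D_n$
with $n\ge4$ even. It spans a Euclidean space $V$ whose inner product $B$ is
scaled so that $B(\al,\al)=2$ for all roots $\al$. Thus
$B(\al,\be)\in\{0,\pm1\}$ for roots $\al\ne\pm\be$, and the reflection in $\al$
is $s_\al(v)=v-B(\al,v)\al$. Fix a simple system $\Pi$ with positive roots
$\Phi^+$. We write $W$ for the Weyl group, $T$ for its set of reflections, and
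$S$ for its set of simple reflections. For a root $\al$, we let $\abs{\al}$ be
the positive one of $\pm\al$, and we let $\hgt(\al)$ be the sum of the
coefficients of $\al$ in the basis $\Pi$.

If $\delta\in\Pi$, then $s_\delta$ permutes $\Phi^+\setminus\{\delta\}$
\cite[Proposition 1.4]{humphreys90}. It therefore subtracts $2\delta$ from the
sum of the positive roots, so this sum has inner product $2$ with $\delta$. By
linearity, its inner product with any root $\be$ is $2\hgt(\be)$.

A subsystem $\Psi\subseteq\Phi$ has the positive system $\Psi^+=\Psi\cap\Phi^+$,
which determines its \emph{induced simple roots} and its own height function
$\hgt_\Psi$. We write $\al\le_\Psi\be$ if $\be-\al$ is a nonnegative combination
of the induced simple roots. The previous paragraph, applied to $\Psi$, gives
\begin{equation}\label{eq:height}
\sum_{\al\in\Psi^+}B(\al,\be)=2\hgt_\Psi(\be)\qquad\text{for all }\be\in\Psi.
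\end{equation}

Let $X$ be the collection of sets of mutually orthogonal positive roots that are
maximal under inclusion. The group $W$ acts on $X$ by
$wR=\{\abs{w(\be)}:\be\in R\}$.

\begin{lemma}\label{lem:basis}
Every $R\in X$ is a basis of $V$.
\end{lemma}

\begin{proof}
In the types considered we have $-1\in W$ \cite[Section 3.19]{humphreys90}. The
element $w=-\prod_{\be\in R}s_\be$ of $W$ fixes $R$ pointwise and acts as $-1$
on $R^\perp$. The pointwise stabilizer of a subset of $V$ is generated by the
reflections it contains \cite[Theorem 1.12 (d)]{humphreys90}, and by maximality
no reflection fixes $R$ pointwise. Hence $w=1$ and $R^\perp=0$.
\end{proof}

\subsection{Inversions}
An \emph{inversion} of a vector $v\in V$ is a root $\al\in\Phi^+$ with
$B(\al,v)<0$. We denote the number of inversions of $v$ by $\inv(v)$. The next
lemma restates two familiar properties of the length function of $W$.

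\begin{lemma}\label{lem:inv}
Let $v\in V$.
\begin{enumerate}
\item[{\rm (i)}] If $s\in S$, then $\inv(s(v))\le\inv(v)+1$.
\item[{\rm (ii)}] If $\al$ is an inversion of $v$, then $\inv(s_\al(v))<\inv(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=s_\delta$ with $\delta\in\Pi$, then $s$ sends each inversion of $s(v)$
other than $\delta$ to an inversion of $v$. This proves (i).

For (ii), define an involution $f$ of $\Phi^+$ by $f(\gamma)=s_\al(\gamma)$ if
this root is positive, and $f(\gamma)=\gamma$ otherwise. Let $\gamma$ be an
inversion of $s_\al(v)$, so that $B(s_\al(\gamma),v)<0$. If $s_\al(\gamma)$ is
negative, then $B(\al,\gamma)>0$, and so
\[
B(\gamma,v)=B(s_\al(\gamma),v)+B(\al,\gamma)B(\al,v)<0.
\]
Thus $f(\gamma)$ is an inversion of $v$ whatever the sign of $s_\al(\gamma)$.
The inversion $\al=f(\al)$ of $v$ does not arise in this way, because
$B(\al,s_\al(v))>0$.
\end{proof}

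\section{Coplanar quadruples}\label{sec:quad}

In this section we describe what a reflection does to an element of $X$.

\subsection{Subsystems of type \texorpdfstring{$D_4$}{D4}}
Following \cite{gx5}, we call a set $Q=\{\be_1,\be_2,\be_3,\be_4\}$ of mutually
orthogonal positive roots a \emph{coplanar quadruple} if
$(\be_1+\be_2+\be_3+\be_4)/2$ is a root. We then put $\Psi_Q=\Phi\cap\Span(Q)$.

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item[{\rm (i)}] If $Q=\{\be_1,\be_2,\be_3,\be_4\}$ is a coplanar quadruple,
then $\Psi_Q$ has type $D_4$, and it consists of the eight roots $\pm\be_k$ and
the sixteen roots $(\pm\be_1\pm\be_2\pm\be_3\pm\be_4)/2$.
\item[{\rm (ii)}] If $R\in X$, then $\Phi^+\setminus R$ is the disjoint union of
the eight-element sets $\Psi_Q^+\setminus Q$, where $Q$ ranges over the coplanar
quadruples in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
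Let $P$ be a set of mutually orthogonal roots, and let $\al\in\Span(P)$ be a
root not in $\pm P$. Then $\al=\frac12\sum_{\be\in P}B(\al,\be)\be$, and taking
the inner product with $\al$ gives $\sum_{\be\in P}B(\al,\be)^2=4$. Each term is
$0$ or $1$, so $\al$ is half of a signed sum of four uniquely determined
elements of $P$. The reflections in these four elements change the signs
independently, so all sixteen choices of sign give roots.

Taking $P=Q$ gives the list of roots in (i). An isometry sending
$\be_1,\ldots,\be_4$ to $\ep_1\pm\ep_2$, $\ep_3\pm\ep_4$, where the $\ep_i$ are
orthonormal, sends this list to the root system
$\{\pm\ep_i\pm\ep_j:1\le i<j\le4\}$ of type $D_4$. Taking $P=R$ and using Lemma
\ref{lem:basis} gives (ii).
\end{proof}

\subsection{Alignments, crossings, and nestings}

\begin{defn}[{\cite[Definition 3.9]{gx5}}]\label{def:cna}
Let $Q$ be a coplanar quadruple with half-sum $\gamma$, and order $\Psi=\Psi_Q$
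by $\le_\Psi$. Suppose first that $\gamma$ is an upper bound for $Q$. Then $Q$
is a \emph{crossing} if $Q\cup(-s_\gamma(Q))$ has a unique maximal element and
this element lies in $Q$, and $Q$ is a \emph{nesting} if the same holds with
``minimal'' in place of ``maximal''. In all remaining cases, $Q$ is an
\emph{alignment}.
\end{defn}

Let $\Psi=\Psi_Q$ have induced simple roots $a,b,c,d$, with $d$ at the branch
node. We arrange the twelve roots of $\Psi^+$ in three rows:
\begin{equation}\label{eq:table}
\begin{aligned}
Q_0&=\{a,\quad b,\quad c,\quad a+b+c+2d\},\\
Q_1&=\{a+d,\quad b+d,\quad c+d,\quad a+b+c+d\},\\
Q_2&=\{d,\quad a+b+d,\quad a+c+d,\quad b+c+d\}.
\end{aligned}
\end{equation}
The rows do not depend on the order in which $a$, $b$, and $c$ are named.

\begin{lemma}\label{lem:d4}
With the above notation, the following hold.
\begin{enumerate}
\item[{\rm (i)}] The sets $Q_0$, $Q_1$, and $Q_2$ are respectively an alignment,
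a crossing, and a nesting. They are the only orthogonal quadruples in $\Psi^+$.
\item[{\rm (ii)}] For $\be\in Q_i$ we have $\hgt_\Psi(\be)\le5-i$, and equality
holds if $\be$ maximizes $\hgt$ on $Q_i$.
\item[{\rm (iii)}] If $i\in\{1,2\}$ and $\be\in Q_i$ satisfies
$\hgt_\Psi(\be)=5-i$, then there is a root $\al\in\Psi^+$ with $B(\al,\be)=-1$
and $s_\al(\be)\in Q_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each row of \eqref{eq:table} is orthogonal. The half-sum of $Q_0$ is the root
$a+b+c+d$, which lies strictly below $\theta=a+b+c+2d\in Q_0$, so $Q_0$ is an
alignment. Both $Q_1$ and $Q_2$ have half-sum $\theta$, the highest root of
$\Psi$. On $Q_1\cup Q_2$ the map $-s_\theta$ is $\be\mapsto\theta-\be$, which
exchanges the two rows. The greatest element of $Q_1\cup Q_2$ is
$a+b+c+d\in Q_1$ and the least is $d\in Q_2$, so $Q_1$ is a crossing and $Q_2$
is a nesting. By Lemma \ref{lem:support} (i), applied to each $Q_i$, roots in
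different rows are never orthogonal. This proves (i).

The table shows that $\hgt_\Psi\le5-i$ on $Q_i$, and that any element of $Q_i$
with $\hgt_\Psi<5-i$ lies strictly below another element of $Q_i$ in the order
$\le_\Psi$. Such an element cannot maximize $\hgt$, because
$a,b,c,d\in\Phi^+$. This proves (ii).

In (iii), if $i=1$ then $\be=a+b+c+d$, and we take $\al=d$. If $i=2$, then we
may assume by symmetry that $\be=a+b+d$, and we take $\al=c$.
\end{proof}

\begin{defn}\label{def:triangle}
Let $Q$ be a coplanar quadruple in $R\in X$. The \emph{triangle} of $(R,Q)$ is
the triple $(R_0,R_1,R_2)$, where $R_i=(R\setminus Q)\cup Q_i$.
\end{defn}

Since $R\setminus Q$ is orthogonal to $\Psi_Q$, each $R_i$ belongs to $X$, and
by Lemma \ref{lem:d4} (i) one of them is $R$. If $\al\in\Psi_Q$, then $s_\al$
fixes $R\setminus Q$ pointwise and permutes the orthogonal quadruples of
$\Psi_Q$. Hence
\begin{equation}\label{eq:permute}
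s_\al\text{ permutes }\{R_0,R_1,R_2\}\quad\text{for every }\al\in\Psi_Q.
\end{equation}

\section{Quasiparabolic structure}\label{sec:quasi}

\subsection{Statement of the theorem}

\begin{defn}[{\cite[Section 2]{rains13}}]
A $W$-set $\mathcal X$ with a function $\lambda:\mathcal X\to\Z$ is
\emph{scaled} if $\abs{\lambda(sx)-\lambda(x)}\le1$ whenever $s\in S$ and
$x\in\mathcal X$. It is \emph{quasiparabolic} if, in addition, the following
hold for all $r\in T$, $s\in S$, and $x\in\mathcal X$:
\begin{enumerate}
\item[(QP1)] $\lambda(rx)=\lambda(x)$ implies $rx=x$;
\item[(QP2)] $\lambda(rx)>\lambda(x)$ and $\lambda(srx)<\lambda(sx)$ together
imply $rx=sx$.
\end{enumerate}
\end{defn}

For $R\in X$, let $C(R)$ and $N(R)$ count the crossings and the nestings
contained in $R$. The \emph{level} of $R$ is $\lambda(R)=C(R)+2N(R)$. In other
words, a coplanar quadruple $Q\subseteq R$ contributes $i$ to $\lambda(R)$ when
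it is the row $Q_i$ of its own subsystem $\Psi_Q$.

\begin{theorem}[{Green--Xu \cite[Theorem 4.5]{gx5}}]\label{thm:qp}
In each of the types $E_7$, $E_8$, and $D_n$ with $n$ even, the $W$-set $X$ of
maximal orthogonal sets of positive roots is quasiparabolic with respect to
$\lambda=C+2N$.
\end{theorem}

\subsection{The level as a minimum}

\begin{defn}\label{def:lex}
A \emph{lexicographic vector} for $R\in X$ is a vector
\[
v=\sum_{k=1}^n2^k\be_k,
\]
where $\be_1,\ldots,\be_n$ are roots with
$\{\abs{\be_1},\ldots,\abs{\be_n}\}=R$. We call $v$ \emph{sorted} if
$0<\hgt(\be_1)\le\cdots\le\hgt(\be_n)$. If $Q\subseteq R$ is a coplanar
quadruple, then the \emph{leading root} of $v$ at $Q$ is the root $\be_k$ of
largest index such that $\abs{\be_k}\in Q$.
\end{defn}

Every $R\in X$ has a sorted vector. If $v$ is a lexicographic vector for $R$ and
$w\in W$, then $w(v)$ is a lexicographic vector for $wR$.

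Let $\be$ be the leading root of $v$ at $Q$, and let
$\al\in\Psi_Q^+\setminus Q$. By Lemma \ref{lem:support} (i), the number
$B(\al,\be_k)$ is $\pm1$ if $\abs{\be_k}\in Q$, and is $0$ otherwise. A signed
sum of distinct powers of $2$ has the sign of its largest term, so
\begin{equation}\label{eq:lead}
\al\text{ is an inversion of }v\quad\Longleftrightarrow\quad B(\al,\be)=-1.
\end{equation}

\begin{prop}\label{prop:min}
If $v$ is a lexicographic vector for $R\in X$, then $\lambda(R)\le\inv(v)$.
Equality holds if $v$ is sorted.
\end{prop}

\begin{proof}
Let $Q\subseteq R$ be a coplanar quadruple, equal to the row $Q_i$ of
$\Psi=\Psi_Q$. Let $\be$ be the leading root of $v$ at $Q$, and let $m$ be the
number of inversions of $v$ among the eight roots of $\Psi^+\setminus Q$. By
\eqref{eq:lead}, these eight roots contribute $8-2m$ to the sum in
\eqref{eq:height}. The roots of $Q$ contribute $2$ if $\be$ is positive and $-2$
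if $\be$ is negative. It follows that
\[
m=\begin{cases}
5-\hgt_\Psi(\be)&\text{if $\be$ is positive,}\\
3+\hgt_\Psi(-\be)&\text{if $\be$ is negative.}
\end{cases}
\]
In the first case $m\ge i$ by Lemma \ref{lem:d4} (ii), and in the second case
$m\ge4>i$. If $v$ is sorted, then $\be$ is positive and maximizes $\hgt$ on $Q$,
so that $m=i$ by Lemma \ref{lem:d4} (ii).

Summing over $Q$ and using Lemma \ref{lem:support} (ii), we find that $v$ has at
least $\lambda(R)$ inversions in $\Phi^+\setminus R$, and exactly $\lambda(R)$
if $v$ is sorted. A sorted vector has no inversions in $R$, because
$B(\be_k,v)=2^{k+1}>0$.
\end{proof}

\begin{exa}
In type $D_6$, with positive roots $\ep_i\pm\ep_j$ for $i<j$, let
$R=\{\ep_1\pm\ep_3,\ \ep_2\pm\ep_6,\ \ep_4\pm\ep_5\}$. This set contains one
quadruple of each kind, so $\lambda(R)=3$. The ordering
\[
\ep_4-\ep_5,\quad \ep_1-\ep_3,\quad \ep_4+\ep_5,\quad
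\ep_2-\ep_6,\quad \ep_2+\ep_6,\quad \ep_1+\ep_3
\]
has heights $1,2,3,4,4,8$ and gives the sorted vector $v=(68,48,60,10,6,16)$.
The crossing $\{\ep_1\pm\ep_3,\ep_2\pm\ep_6\}$ accounts for the inversion
$\ep_2-\ep_3$ of $v$, and the nesting $\{\ep_2\pm\ep_6,\ep_4\pm\ep_5\}$ accounts
for the other two, $\ep_4-\ep_6$ and $\ep_5-\ep_6$.
\end{exa}

\begin{prop}\label{prop:triangle}
Every triangle $(R_0,R_1,R_2)$ satisfies
$\lambda(R_0)<\lambda(R_1)<\lambda(R_2)$.
\end{prop}

\begin{proof}
Let $\Psi$ be the subsystem that defines the triangle, let $i\in\{1,2\}$, and
let $v$ be a sorted vector for $R_i$. The leading root $\be$ of $v$ at $Q_i$
maximizes $\hgt$ on $Q_i$. By Lemma \ref{lem:d4} (ii) and (iii), there is a root
$\al\in\Psi^+$ with $B(\al,\be)=-1$ and $s_\al(\be)\in Q_{i-1}$. The first
property shows that $\al\notin Q_i$ and, by \eqref{eq:lead}, that $\al$ is an
inversion of $v$. The second property and \eqref{eq:permute} show that
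$s_\al R_i=R_{i-1}$, so $s_\al(v)$ is a lexicographic vector for $R_{i-1}$.
Proposition \ref{prop:min} and Lemma \ref{lem:inv} (ii) now give
\[
\lambda(R_{i-1})\le\inv(s_\al(v))<\inv(v)=\lambda(R_i).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:qp}}
Let $R\in X$, $r\in T$, and $s\in S$. Write $r=s_\al$ and $s=s_\delta$ with
$\al\in\Phi^+$ and $\delta\in\Pi$.

If $v$ is a sorted vector for $R$, then Proposition \ref{prop:min} and Lemma
\ref{lem:inv} (i) give
\[
\lambda(sR)\le\inv(s(v))\le\inv(v)+1=\lambda(R)+1.
\]
The same bound holds with $R$ and $sR$ exchanged, so $(X,\lambda)$ is scaled.

Both axioms are trivial if $rR=R$, so assume that $rR\ne R$. Then
$\al\notin R$, and by Lemma \ref{lem:support} (ii) we have $\al\in\Psi_Q$ for
some coplanar quadruple $Q\subseteq R$. Let $(R_0,R_1,R_2)$ be the triangle of
$(R,Q)$. By \eqref{eq:permute}, we have $R=R_i$ and $rR=R_j$ for some $i\ne j$.
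Proposition \ref{prop:triangle} shows that $\lambda(rR)\ne\lambda(R)$, which
proves (QP1).

Now suppose that $\lambda(rR)>\lambda(R)$, so that $i<j$, and that
$\lambda(srR)<\lambda(sR)$. We claim that $\delta\in\Psi_Q$. If not, then $s$
keeps every root of $\Psi_Q^+$ positive, so $sQ$ is a coplanar quadruple in $sR$
and $s$ maps $\Psi_Q^+$ isometrically onto $\Psi_{sQ}^+$. It therefore sends
induced simple roots to induced simple roots, and each row of \eqref{eq:table}
to the row with the same index. Thus $(sR_0,sR_1,sR_2)$ is the triangle of
$(sR,sQ)$, and Proposition \ref{prop:triangle} gives
$\lambda(sR)=\lambda(sR_i)<\lambda(sR_j)=\lambda(srR)$. This contradiction
proves the claim.

By the claim and \eqref{eq:permute}, both $sR$ and $rR$ lie in
$\{R_0,R_1,R_2\}$. They have the same level, because
\[
\lambda(sR)\le\lambda(R)+1\le\lambda(rR)\le\lambda(srR)+1\le\lambda(sR),
\]
as in \cite[Section 2]{rains13}. Proposition \ref{prop:triangle} forces
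$rR=sR$, which proves (QP2). \qed

\section{Concluding remarks}\label{sec:conclusions}

\subsection{The direction of a move}
Proposition \ref{prop:triangle} says that a reflection raises the level exactly
when it turns an alignment into a crossing or a nesting, or a crossing into a
nesting. This recovers the generating relations of the quasiparabolic order found
in \cite[Proposition 4.7]{gx5}. That proposition also contains finer
information, such as the parity of the change in level. We have not reproved it,
and the argument above shows that the theorem does not depend on it.

\subsection{Shortest elements}
Let $v$ be a sorted vector for $R\in X$. It is orthogonal to no root, so a
unique $w\in W$ sends it into the fundamental chamber. The positive roots made
negative by $w$ are the inversions of $v$, so $w$ has length $\lambda(R)$
\cite[Corollary 1.7]{humphreys90}. Proposition \ref{prop:min} gives
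$\lambda(wR)=0$, and since $X$ is scaled, no shorter element takes $R$ to level
$0$. Sorting the roots of $R$ by height therefore produces a shortest element of
$W$ that removes all crossings and nestings from $R$.

\end{document}
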